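\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title[Last-passage times between two walls]
{The Markov chain of last-passage times between two walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the transition function of the Markov chain of geometric last-passage
times when the paths are confined between two diagonal walls. The initial vector is
arbitrary, the weights are inhomogeneous and each wall has its own parameter. The
answer is an integral of a product of two Pfaffians, and it reduces to Johansson's
determinant when the walls are absent. For the last-passage time across a strip it
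leads to an ensemble integral and to a Fredholm determinant formula. We use the latter
to find the limit of the distribution function when the strip has width $N$ and length
of order $N^{3/2}$.
\end{abstract}

\maketitle

\section{Introduction}\label{sect1}

This paper takes up a formula of K. Johansson, \cite{Jo}. Let $w(i,j)$ be independent
geometric random variables,
\begin{equation}\label{1.1}
\mathbb{P}[w(i,j)=k]=(1-q_{ij})q_{ij}^k,\qquad k\ge 0,
\end{equation}
and let the last-passage times solve
\begin{equation}\label{1.2}
G(i,j)=\max(G(i-1,j),G(i,j-1))+w(i,j)
\end{equation}
in the rectangle $1\le i\le m$, $1\le j\le n$, with $G(0,j)=x_j$ and $G(i,0)=-\infty$.
The vectors $\mathbf{G}(i)=(G(i,1),\dots,G(i,n))$ form a Markov chain on the set $W_n$
of weakly increasing vectors in $\mathbb{Z}^n$. When all $q_{ij}=q$, the main theorem of
\cite{Jo} states that
\begin{equation}\label{1.3}
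\mathbb{P}[\mathbf{G}(m)=y\,|\,\mathbf{G}(0)=x]
=\det(\Delta^{j-k}w_m(y_j-x_k))_{1\le j,k\le n}.
\end{equation}
Here $\Delta$ is the forward difference, $\Delta^{-1}$ is summation from $-\infty$, and
$w_m$ is the law of a sum of $m$ weights. From (\ref{1.3}) Johansson derived the Meixner
ensemble and then a Fredholm determinant for the distribution of $G(m,n)$.

We will carry out these three steps when the paths must stay between two walls parallel
to the diagonal. At each time step the chain then gains a coordinate at the upper wall and
loses one at the lower wall. If both walls are present at all times, this is last-passage
percolation on a strip, \cite{BCY}, a discrete relative of the totally asymmetric exclusion
process (TASEP) on an interval with two reservoirs. Theorem \ref{thm2.1} gives the
transition function for every initial vector, with inhomogeneous weights and two boundary
parameters. The rectangle, the half-space and the strip are all covered by the same formula.
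For the last-passage time from one wall of a strip to the other we obtain an analogue of the
Meixner ensemble, proposition \ref{prop2.2}, and a Fredholm determinant, theorem
\ref{thm2.3}. Theorem \ref{thm2.4} gives the limit on the scale at which the maximizing path
feels both walls.

Determinants like (\ref{1.3}) go back to Sch\"utz, \cite{Sc}, and Warren, \cite{Wa}.
Dieker and Warren, \cite{DW}, introduced one family of parameters, and Johansson and Rahman,
\cite{JR}, treated $q_{ij}=a_jb_i$. See \cite{LT} for initial data on a staircase. With one
wall, Pfaffians replace determinants. For paths starting in the corner this is the theory of
\cite{BR} and \cite{BBCS}. For the continuous-time TASEP on a half-line, Zhang, \cite{Zh},
found the multi-point distribution for general initial data, and de Gier, Mead, Remenik and
Wheeler, \cite{GMRW}, found a Pfaffian transition probability when the initial particles are
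not too close to the boundary. The TASEP on a ring has also been solved on the relaxation
scale, \cite{Pr1}, \cite{BL}, \cite{BLL}.

With two walls the exact results known to us concern long times. They include the stationary
measure, \cite{DEHP}, \cite{BCY}, the cumulants of the current, \cite{LM}, and, at the level of
the Bethe ansatz, the spectrum, \cite{CN}, \cite{GP}. Prolhac, \cite{Pr2}, has computed, in part
conjecturally, the first correction to stationarity, and he points out that the full dynamics
is not known. We are not aware of an earlier finite-time formula of the type (\ref{1.3}) with
two walls, or of an earlier formula for the limit in theorem \ref{thm2.4}.

Several ingredients are borrowed. As in \cite{Sc} and \cite{Zh}, we check that a proposed formula
satisfies the Kolmogorov equation. The Pfaffian kernel that we attach to a wall is the one
familiar from the half-space. The passage to a determinant over the roots of a polynomial, and
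the shape of the limit, follow \cite{BL}, and lemma \ref{lem3.3} plays the role of the identity
of \cite{BO} for Toeplitz determinants. The new point is that, with the right contour, the two
walls can be treated independently of each other.

\section{Results}\label{sect2}

Fix integers $m\ge 0$, $n\ge 1$ and $0\le\ell,r\le m$ with $\ell<n+r$. We cut two opposite
corners off a rectangle and obtain
\begin{equation*}
\mathcal{D}=\{(i,j)\,;\,1\le i\le m,\ 1\le j\le n+r,\ i-m+\ell\le j\le i+n\}.
\end{equation*}
The \emph{lower wall} consists of the $\ell$ sites $(m-\ell+j,j)$, and the \emph{upper wall} of
the $r$ sites $(i,n+i)$. The other sites form the \emph{bulk}. Let $a_1,\dots,a_{n+r}$ and
$b_1,\dots,b_m$ be numbers in $(0,1)$ such that $a_j=b_i$ whenever $(i,j)$ lies on a wall. In
(\ref{1.1}) we take $q_{ij}=a_jb_i$ in the bulk, $q_{ij}=cb_i$ on the lower wall and $q_{ij}=db_i$
on the upper wall, where $c,d\ge 0$ and all $q_{ij}<1$. Define $G$ in $\mathcal{D}$ by
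(\ref{1.2}), with $G(0,j)=x_j$ for $1\le j\le n$ and $G=-\infty$ at all other sites outside
$\mathcal{D}$. Let $\mathbf{G}(i)$ list the values of $G$ in column $i$, leaving out the site on
the lower wall. This is a Markov chain, and
$\mathbf{G}(m)=(G(m,\ell+1),\dots,G(m,n+r))$.

Assume for the moment that $c$ and $d$ differ from all the $b_i$. Let $\Gamma$ be the union of
small positively oriented circles around $0$ and around the distinct points $1/b_i$. The closed
discs should be disjoint, should avoid $a_j$, $1/c$ and $1/d$, and should contain no points $z,z'$
with $zz'=1$. Let $\chi=0$ on the disc around the origin and $\chi=1$ on the others. Set
\begin{equation*}
\Phi_{i,j}(z)=\prod_{k=1}^i(1-b_kz)\prod_{k=1}^j\frac{z}{a_k-z},\qquad
S(z,z')=\frac{z'-z}{1-zz'}.
\end{equation*}
To the four sides of $\mathcal{D}$ parallel to the axes we attach the functions
\begin{equation*}
f_j=\Big(\frac z{a_j}\Big)^{x_j}\Phi_{0,j},\qquad
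g_j=\Big(\frac{a_j}z\Big)^{y_j}\frac 1{\Phi_{m,j}},\qquad
e_i=-\frac{\chi}{\Phi_{i,0}},\qquad
\delta_i=\chi\,\Phi_{i-1,n+r},
\end{equation*}
and to the two walls the kernels
\begin{align*}
\omega(z,z')&=S(z,z')\psi(z)\psi(z'),&\psi(z)&=\frac{z^{x_n+1}\Phi_{0,n}(z)}{1-dz},\\
\alpha(z,z')&=S(z,z')\phi(z)\phi(z'),&\phi(z)&=\frac{z^{-y_{\ell+1}}}{(1-cz)\Phi_{m,\ell}(z)}.
\end{align*}
For functions $\varphi_1,\dots,\varphi_k$ and variables $z_1,\dots,z_K$, with $K-k\ge0$ even, write
\begin{equation*}
\Pf[\varphi_1,\dots,\varphi_k;\omega]=
\Pf\begin{pmatrix}0&B\\-B^T&(\omega(z_i,z_j))_{1\le i,j\le K}\end{pmatrix},
\qquad B_{ij}=\varphi_{k+1-i}(z_j).
\end{equation*}
Finally, put
\begin{equation*}
C=\prod_{\text{bulk}}(1-a_jb_i)^2\prod_{\text{lower wall}}(1-cb_i)(c-b_i)
\prod_{\text{upper wall}}(1-db_i)(d-b_i).
\end{equation*}

\begin{theorem}\label{thm2.1}
Let $x\in W_n$, $y=(y_{\ell+1},\dots,y_{n+r})\in W_{n+r-\ell}$ and $K=m+n+r$. Then
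\begin{align}\label{2.1}
\mathbb{P}[\mathbf{G}(m)=y\,|\,\mathbf{G}(0)=x]
=\frac{C}{K!}\int_{\Gamma^K}&\Pf[e_1,\dots,e_{m-\ell},g_{\ell+1},\dots,g_{n+r};\alpha]\\
\times&\Pf[f_1,\dots,f_n,\delta_{r+1},\dots,\delta_m;\omega]
\prod_{k=1}^K\frac{dz_k}{2\pi\ii z_k}.\notag
\end{align}
If each $g_j$ is replaced by $\bar g_j=(a_j/z)^{y_j+1}/\Phi_{m,j-1}$, the right hand side
gives $\mathbb{P}[\mathbf{G}(m)\le y\,|\,\mathbf{G}(0)=x]$, where the inequality is coordinatewise.
\end{theorem}

The proof is in section \ref{subsect3.1}. Both probabilities are polynomials in $c$ and $d$, so
the values $c=b_i$ and $d=b_i$ are obtained by continuity. The strip is the case $\ell=r=m$, in
which there are no $e_i$ and no $\delta_i$. The half-space is the case $\ell=0$ or $r=0$.

If $\ell=r=0$, both Pfaffians are determinants, and the Cauchy--Binet identity turns the integral
into a determinant of size $m+n$. Adding combinations of the $e_i$ to the $g_j$ removes the poles at
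the points $1/b_i$ and makes the matrix block triangular. The block formed by the $e_i$ and
$\delta_i$ is triangular, with diagonal entries $\prod_j(a_jb_i-1)^{-1}$. Hence (\ref{2.1}) equals
\begin{equation*}
\prod_{i,j}(1-a_jb_i)\,\det\Big(\operatorname*{Res}_{z=0}\frac{g_j(z)f_k(z)}z\Big)_{1\le j,k\le n}.
\end{equation*}
This is the formula of \cite{JR}, and for $a_j=b_i=\sqrt q$ it is (\ref{1.3}).

Next we consider the strip $0\le i-j\le N$, with $q_{ij}=ad$ for $i=j$, $q_{ij}=ac$ for $i=j+N$, and
$q_{ij}=a^2$ in between. Let $G_{N,t}$ be the largest total weight of an up/right path in the strip
from $(1,1)$ to $(t+N,t)$. Put
\begin{equation*}
V(z)=(1-az)^N(1-cz)(1-dz),
\end{equation*}
and let $\Gamma$ consist of small circles around $0$ and $1/a$.

\begin{proposition}\label{prop2.2}
Let $0<a<1$, $0\le c,d<1/a$ and $t\ge N\ge 1$. For any integer $\eta\ge 0$,
\begin{align}\label{2.2}
\mathbb{P}[G_{N,t}\le\eta]={}&\Big(\frac{V(a)}{1-a^2}\Big)^t\frac{(-1)^{\binom\eta2}}{\eta!}
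\int_{\Gamma^\eta}\prod_{j<k}\Big(\frac{z_k-z_j}{1-z_jz_k}\Big)^2\\
&\times\prod_{k=1}^\eta\frac{V(z_k)}{(1-z_k^2)^2}\Big(\frac{z_k-a}{1-az_k}\Big)^t
\frac{dz_k}{2\pi\ii\,z_k^{\eta+t}}.\notag
\end{align}
\end{proposition}

The number of integrations in (\ref{2.2}) grows with $\eta$, so we need another formula for
asymptotics. Let $0<c,d<1$, $R(z)=(1-z^2)/V(z)$ and $T=t+N/2$. For
$0<|\lambda|<1/\max_{|z|=1}|R(z)|$ we expand on the unit circle
\begin{equation*}
\log(1-\lambda^2R(z)R(1/z))=\sum_{k\in\mathbb{Z}}\Lambda_kz^k,
\qquad\text{and set}\quad J(z)=\Lambda_0+2\sum_{k\ge 1}\Lambda_kz^k.
\end{equation*}
Define
\begin{align}
\mathcal{E}(\lambda)&=\frac{\eta+T}2J(0)-\frac T2J(a)-\frac{J(c)+J(d)}4
+\frac12\sum_{k\ge1}k\Lambda_k^2,\label{2.3}\\
\nu(z)&=\frac{\lambda R(1/z)e^{J(z)}}{1-\lambda^2R(z)R(1/z)}\,
z^\eta\Big(\frac{1-az}{1-a/z}\Big)^t.\label{2.4}
\end{align}
The function $1-\lambda^2R(z)R(1/z)$ has $N+2$ zeros in the unit disc. Let $\mathcal{K}_\lambda$ be the
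kernel $\nu(z')/(1-zz')$, with measure $dz'/2\pi\ii$, on a contour in the open unit disc that surrounds
these zeros but not $a$.

\begin{theorem}\label{thm2.3}
For $t\ge N\ge1$ and any integer $\eta\ge0$,
\begin{equation}\label{2.5}
\mathbb{P}[G_{N,t}\le\eta]=\frac1{2\pi\ii}\oint e^{\mathcal{E}(\lambda)}
\det(I+\mathcal{K}_\lambda)\frac{d\lambda}{\lambda},
\end{equation}
where the integral is over any circle around the origin in the stated range of $\lambda$.
\end{theorem}

To describe the limit, let $\tau>0$, $s\in\mathbb{R}$ and $u,v\in(0,\infty]$. For small $\mu$ put
\begin{gather*}
Q(\xi)=\frac{\xi e^{\xi^2/2}}{(1-\xi/u)(1-\xi/v)},\qquad \Xi(\xi)=1-\mu^2Q(\xi)Q(-\xi),\\
\mathsf{L}(y)=\log\Xi(\ii y),\qquad
\mathsf{J}(\xi)=\frac1\pi\int_{\mathbb{R}}\frac{\mathsf{L}(y)}{\xi-\ii y}\,dy,\quad\re\xi>0,
\end{gather*}
with $\mathsf{J}(\infty)=0$. Define
\begin{align*}
\mathsf{E}(\mu)&=\frac1{4\pi}\int_{\mathbb{R}}(s+\tau y^2)\mathsf{L}(y)\,dy
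-\frac{\mathsf{J}(u)+\mathsf{J}(v)}4
+\frac1{16\pi^2}\int_{\mathbb{R}^2}\Big(\frac{\mathsf{L}(y)-\mathsf{L}(y')}{y-y'}\Big)^2dy\,dy',\\
\mathsf{K}_\mu(\xi,\xi')&=\frac1{\xi+\xi'}\,\frac{\mu Q(\xi')}{\Xi(\xi')}\,
e^{\tau\xi'^3/3-s\xi'+\mathsf{J}(\xi')}.
\end{align*}
The kernel acts, with measure $d\xi'/2\pi\ii$, on the positively oriented boundary of
\begin{equation}\label{2.6}
\{|\arg\xi|<\pi/3,\ |\xi|>\varrho_1\}\setminus\{|\arg\xi|\le\pi/5,\ |\xi|\ge\varrho_2\}.
\end{equation}
We take $|\mu|$ and $\varrho_1$ small and then $\varrho_2$ large, so that this region contains all
zeros of $\Xi$ in the right half-plane.

\begin{theorem}\label{thm2.4}
Fix $a\in(0,1)$ and put $\epsilon=(1-a)/\sqrt{aN}$. Let $t$ and $c,d\in(0,1)$ depend on $N$ in such a
way that
\begin{equation*}
\frac{(1+a)t}{\sqrt a\,N^{3/2}}\to\tau,\qquad\frac{1-c}\epsilon\to u,\qquad\frac{1-d}\epsilon\to v.
\end{equation*}
Then, for every real $s$,
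\begin{equation}\label{2.7}
\lim_{N\to\infty}\mathbb{P}\Big[G_{N,t}\le\frac{a(2t+N)}{1-a}+\frac s\epsilon\Big]
=\frac1{2\pi\ii}\oint e^{\mathsf{E}(\mu)}\det(I+\mathsf{K}_\mu)\frac{d\mu}\mu,
\end{equation}
where the integral is over a sufficiently small circle around the origin.
\end{theorem}

\begin{remark}\label{remark2.5}
Fixed $c,d<1$, in particular identically distributed weights, give $u=v=\infty$. In that case
$\mathsf{L}(y)=\log(1-\mu^2y^2e^{-y^2})$, and the coefficient of $s$ in $\mathsf{E}$ is
\begin{equation*}
-\frac1{4\sqrt\pi}\sum_{k\ge1}\frac{(2k)!}{k!\,k^{k+3/2}}\Big(\frac{\mu^2}4\Big)^k.
\end{equation*}
The coefficient of $\tau$ is the same series with the extra factor $1+1/(2k)$. These are the two series
that parametrize the cumulant generating function of the current of the open TASEP in the maximal current
phase, see \cite{Pr2}.
\end{remark}

\begin{remark}\label{remark2.6}
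Theorem \ref{thm2.1} holds for all boundary parameters and gives the joint law of a whole column, but our
asymptotic analysis is limited to one point and to $u,v>0$. Also, we prove no tail estimates. Thus
theorem \ref{thm2.4} asserts convergence for each $s$, and we have not shown that the limit has total
mass one.
\end{remark}

\section{Proofs}\label{sect3}

\subsection{Proof of theorem \ref{thm2.1}}\label{subsect3.1}

Let $\mathcal{O}$ be the space of functions analytic in the closed discs bounded by $\Gamma$. A \emph{form}
of degree $k$ is an antisymmetric function of $k$ variables in these discs, analytic except for poles of
bounded order when a variable is at a centre. We write $\wedge$ for the signed sum over shuffles, so that
$\varphi_1\wedge\dots\wedge\varphi_k=\det(\varphi_i(z_j))$. We put
$\omega^{[p]}=\omega^{\wedge p}/p!=\Pf(\omega(z_i,z_j))$. Expansion along the border gives
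\begin{equation*}
\Pf[\varphi_1,\dots,\varphi_k;\omega]=\varphi_1\wedge\dots\wedge\varphi_k\wedge\omega^{[p]},
\qquad K=k+2p.
\end{equation*}
For forms $A,B$ of degree $k$ and a function $\varphi$, set
\begin{equation*}
\langle A,B\rangle=\frac1{k!}\int_{\Gamma^k}AB\prod_{j=1}^k\frac{dz_j}{2\pi\ii z_j},\qquad
\iota_\varphi B=\int_\Gamma\varphi(z)B(z,\dots)\frac{dz}{2\pi\ii z}.
\end{equation*}
Then $\iota_\varphi$ is an antiderivation, it is adjoint to $A\mapsto\varphi\wedge A$, and
$\iota_\varphi\omega^{[p]}=\iota_\varphi\omega\wedge\omega^{[p-1]}$.

\begin{lemma}\label{lem3.1}
\textup{(i)} If $\omega-\omega'=\varphi\wedge\varphi'$, then
$\varphi\wedge\omega^{[p]}=\varphi\wedge\omega'^{[p]}$.

\textup{(ii)} Let $\rho$ be a rational function and $D$ a polynomial whose zeros are centres of the discs.
Assume that, in each variable, $A\in z(\rho D)^{-1}\mathcal{O}$ and $B_1\in\rho\mathcal{O}$. If the degree
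of the form $B_1$ exceeds $\deg D$, then $\langle A,B_1\wedge B_2\rangle=0$.
\end{lemma}

\begin{proof}
Part (i) follows from $\varphi\wedge\varphi=0$. In (ii) the pairing is a multiple of $\int AB_1B_2$. By
Cauchy's theorem we may replace $B_1/\prod\rho(z_j)$ by its remainder modulo $D$ in each variable. The
remainder is an antisymmetric polynomial in more than $\deg D$ variables, of degree less than $\deg D$ in
each of them. Hence it is zero.
\end{proof}

We first prove the statement about $\mathbf{G}(m)\le y$, by induction on $m$. Write
\begin{equation*}
\bar g=\bar g_{\ell+1}\wedge\dots\wedge\bar g_{n+r},\quad
\delta=\delta_{r+1}\wedge\dots\wedge\delta_m,\quad
A=e_1\wedge\dots\wedge e_{m-\ell}\wedge\bar g\wedge\alpha^{[\ell]}.
\end{equation*}
The claim is that the probability equals
$C\langle A,f_1\wedge\dots\wedge f_n\wedge\delta\wedge\omega^{[r]}\rangle$.

If $m=0$, this is $\det\langle\bar g_j,f_k\rangle$. The entry $\langle\bar g_j,f_k\rangle$ is the constant
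term at the origin of
\begin{equation*}
a_j^{y_j+1}a_k^{-x_k}z^{x_k-y_j-1}\Phi_{0,k}/\Phi_{0,j-1}.
\end{equation*}
For $k<j$ the last quotient is a polynomial in $1/z$, so the entry vanishes if $x_k\le y_j$. For $k\ge j$
the quotient is $O(z)$, so the entry vanishes if $x_k>y_j$. For $k=j$ and $x_j\le y_j$ the entry is $1$.
Hence the determinant is $1$ if $x\le y$. If $x_p>y_p$ for some $p$, all entries with $j\le p\le k$
vanish, and the determinant is $0$.

Now let $m\ge1$ and $b=b_1$. We will remove the first column one site at a time. For $i=0,1$ put
\begin{equation*}
f_{i,j}^h=\Big(\frac z{a_j}\Big)^h\Phi_{i,j},\qquad\psi_i^h=\frac{z^h\Phi_{i,n+i}}{1-dz},\qquad
\omega_i^h(z,z')=S(z,z')\psi_i^{h+1}(z)\psi_i^{h+1}(z'),
\end{equation*}
where $\psi_1^h$ and $\omega_1^h$ are used only if $r\ge1$. Direct computation gives
\begin{gather}
f_{0,j}^h-a_jb\,f_{0,j}^{h+1}=f_{1,j}^h,\qquad
f_{0,j+1}^h-f_{0,j+1}^{h+1}=(a_j/a_{j+1})^{h+1}f_{0,j}^{h+1},\label{3.1}\\
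f_{i,n+i}^h=a_{n+i}^{-h}(\psi_i^h-d\psi_i^{h+1}),\qquad
\omega_i^{h-1}-\omega_i^h=\psi_i^h\wedge\psi_i^{h+1}.\label{3.2}
\end{gather}
By (\ref{3.2}) and lemma \ref{lem3.1}(i), the forms
$Y_i^h=a_{n+i}^{-h}\psi_i^h\wedge(\omega_i^h)^{[r-i]}$ satisfy
\begin{equation}\label{3.3}
Y_i^h=f_{i,n+i}^h\wedge(\omega_i^h)^{[r-i]}+da_{n+i}Y_i^{h+1}.
\end{equation}

For $1\le j\le n+1$ and $x_j\le\dots\le x_{n+1}$ define
\begin{equation*}
T_j(x)=f_{0,j}^{x_j}\wedge\dots\wedge f_{0,n}^{x_n}\wedge\delta\wedge(\omega_0^{x_{n+1}})^{[r]}.
\end{equation*}
We have to compute $\langle A,T_1(x)\rangle$ with $x_{n+1}=x_n$. Let $x\vee h$ have the coordinates
$\max(x_k,h)$. Then, for $j\le n$,
\begin{equation}\label{3.4}
f_{0,j}^{x_j+1}\wedge T_{j+1}(x)=T_j(x\vee(x_j+1)).
\end{equation}
In fact, the second identity in (\ref{3.1}) lets us raise, one after another, those of $x_{j+1},\dots,x_n$
that equal $x_j$. If also $x_{n+1}=x_j$, we can raise it by lemma \ref{lem3.1}(i), since
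$\omega_0^h-\omega_0^{h+1}$ is a multiple of $f_{0,n}^{h+1}\wedge\psi_0^{h+2}$ by (\ref{3.2}).

\medskip\noindent\emph{The lower wall.}
Suppose that $(1,1)$ is on the lower wall. Then $\ell=m$ and $a_k=b_k$ for $k\le m$, so that
$\Phi_{m,m}(z)\Phi_{m,m}(1/z)=1$. Put $A'=\bar g\wedge\alpha^{[m-1]}$ and $e_1=-\chi/(1-bz)$. Note that
$\iota_{e_1}$ acts on a form without poles at the points $1/b_i$ by evaluating the first variable at $1/b$.
We claim that
\begin{equation}\label{3.5}
\langle A,T_1(x)\rangle=\frac{1-b^2}{b-c}\sum_{h=x_1}^{y_{m+1}}(cb)^{h-x_1}
\langle e_1\wedge A',T_2(x\vee h)\rangle.
\end{equation}

Assume first that $x_1>y_{m+1}$. In each variable, $T_1(x)$ lies in $z^{y_{m+1}+1}\Phi_{0,1}\mathcal{O}$,
and the factor $\bar g_{m+1}\wedge\alpha^{[m]}$ of $A$ lies in
$z^{-y_{m+1}-1}\Phi_{m,m}^{-1}\mathcal{O}$. This factor has degree $2m+1$, while
$\Phi_{0,1}/(z\Phi_{m,m})$ has only $2m$ poles in the discs. By lemma \ref{lem3.1}(ii),
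$\langle A,T_1(x)\rangle=0$.

Next assume that $h=x_1\le y_{m+1}$. By (\ref{3.4}),
\begin{equation}\label{3.6}
T_1(x)-cb\,T_1(x\vee(h+1))=\varphi\wedge T_2(x),\qquad\varphi=(z/b)^h(1-cz)\Phi_{0,1}.
\end{equation}
The function $\bar g_j\varphi/z$ has no poles outside $\Gamma$ and is $O(z^{h-y_j-m-1})=O(z^{-2})$ at
infinity. Thus $\iota_\varphi\bar g=0$ and $\iota_\varphi A=\iota_\varphi\alpha\wedge A'$. In the integral
for $\iota_\varphi\alpha(z')$ the integrand is also $O(z^{-2})$, and its only pole outside $\Gamma$ is
$z=1/z'$. Taking the residue we find
\begin{equation*}
\iota_\varphi\alpha(z)=(z-1/z)\phi(z)\phi(1/z)\varphi(1/z)=\frac{(z-1/z)(bz)^{-h}}{(1-cz)(bz-1)}.
\end{equation*}
The form $T_2(x)$ is $O(z^{h+2})$ at the origin in each variable. Therefore only the pole at $1/b$
contributes when we contract it with $\iota_\varphi\alpha$, and the result is
$\frac{1-b^2}{b-c}\,\iota_{e_1}T_2(x)$. Iterating (\ref{3.6}) until the first coordinate exceeds $y_{m+1}$
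gives (\ref{3.5}).

If $(1,1)$ is not on the lower wall, then $A$ already has the form $e_1\wedge A'$, and this defines $A'$.

\medskip\noindent\emph{The bulk.}
Let $(1,j)$ be a bulk site. By (\ref{3.1}) and (\ref{3.4}),
\begin{equation*}
T_j(x)-a_jb\,T_j(x\vee(x_j+1))=f_{1,j}^{x_j}\wedge T_{j+1}(x).
\end{equation*}
Iteration gives, for any form $F$ of the appropriate degree,
\begin{equation}\label{3.7}
\langle e_1\wedge A',F\wedge T_j(x)\rangle=\sum_{h\ge x_j}(a_jb)^{h-x_j}
\langle e_1\wedge A',F\wedge f_{1,j}^h\wedge T_{j+1}(x\vee h)\rangle.
\end{equation}
The remainder is exactly zero after finitely many steps. Indeed, for large $h$ the form $T_j(x\vee h)$
vanishes to high order at the origin, and its degree is at least $m+r+1$. So lemma \ref{lem3.1}(ii) applies,
with $\rho$ a power of $z$ and $D=\prod_{i=1}^m(1-b_iz)$.

\medskip\noindent\emph{The end of the column.}
After the bulk sites we are left with pairings $\langle e_1\wedge A',F\wedge T_{n+1}\rangle$. Here $F$ is a
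product of $k$ functions $f_{1,j}$, one for each bulk site in the column. All of them vanish at $1/b$, and so
do $\delta_2,\dots,\delta_m$. If $r=0$, only $\delta_1$ survives the evaluation at $1/b$, and
\begin{equation}\label{3.8}
\langle e_1\wedge A',F\wedge T_{n+1}\rangle
=(-1)^k\Phi_{0,n}(1/b)\langle A',F\wedge\delta_2\wedge\dots\wedge\delta_m\rangle.
\end{equation}

If $r\ge1$, then $a_{n+1}=b$ and the evaluation acts on $\omega_0^h$, where $h=x_{n+1}$. Let
$\theta(z)=S(1/b,z)=(1-bz)/(z-b)$. We have $\psi_1^h=-\theta\psi_0^{h+1}$, and hence
\begin{equation*}
\omega_0^h(1/b,z)=\frac{\Phi_{0,n}(1/b)}{d-b}\,b^{-h}\psi_1^h(z).
\end{equation*}
The identity $S(z,z')(1-\theta(z)\theta(z'))=\theta(z')-\theta(z)$ shows that
$\omega_0^h-\omega_1^{h-1}=\psi_1^h\wedge\psi_0^{h+1}$. With (\ref{3.2}) and lemma \ref{lem3.1}(i) this gives
$b^{-h}\psi_1^h\wedge(\omega_0^h)^{[r-1]}=Y_1^h$. By (\ref{3.3}) we conclude that
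\begin{align}\label{3.9}
\langle e_1\wedge A',F\wedge T_{n+1}\rangle={}&\frac{(-1)^k\Phi_{0,n}(1/b)}{d-b}\\
&\times\sum_{h\ge x_{n+1}}(db)^{h-x_{n+1}}
\langle A',F\wedge f_{1,n+1}^h\wedge\delta\wedge(\omega_1^h)^{[r-1]}\rangle.\notag
\end{align}
Again the remainder vanishes for large $h$. The form $Y_1^h\wedge\delta$ has degree $m+r-1$ and is divisible
by $1-bz$, so we can use lemma \ref{lem3.1}(ii) with $D=\prod_{i=2}^m(1-b_iz)$.

\medskip\noindent\emph{Conclusion of the induction.}
The successive summation variables in (\ref{3.5}), (\ref{3.7}) and (\ref{3.9}) are the values
$G(1,1),G(1,2),\dots$ produced by (\ref{1.2}), and each comes with the weight $q_{1j}^{w(1,j)}$. The terms
$h>y_{m+1}$ missing from (\ref{3.5}) do not contribute to the probability, since $G(m,m+1)\ge G(1,1)$. Because
$\Phi_{0,n}(1/b)=\prod_{j\le n}(a_jb-1)^{-1}$, the prefactors multiply to $(1-a_jb)^{-1}$ for each bulk site,
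$(c-b)^{-1}$ for a site on the lower wall, and $(d-b)^{-1}$ for a site on the upper wall. The factors of $C$
from the first column cancel these and leave the normalization $\prod_j(1-q_{1j})$ of the weights.

The pairings in (\ref{3.8}) and (\ref{3.9}) are those of the theorem for $\mathcal{D}$ without its first column,
started from $\mathbf{G}(1)$. To see this, multiply the first form and divide the second form by $\Phi_{1,0}$ in
each variable, or by $\Phi_{1,1}$ if $(1,1)$ is on the lower wall. The circle around $1/b$ can be dropped if $b$
does not occur among $b_2,\dots,b_m$. The induction hypothesis and the Markov property now prove the statement
about $\mathbf{G}(m)\le y$.

\medskip\noindent\emph{Point probabilities.}
Let superscripts denote the value of $y_j$ in $g_j$ and $\bar g_j$, and of $y_{\ell+1}$ in $\phi$ and $\alpha$. Then
\begin{gather}
\bar g_j^h-\bar g_j^{h-1}=g_j^h=(a_j/a_{j+1})^h\bar g_{j+1}^{h-1},\label{3.10}\\
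\bar g_{\ell+1}^h=a_{\ell+1}^{h+1}(\phi^{h+1}-c\phi^h),\qquad
\alpha^{h+1}-\alpha^h=\phi^{h+1}\wedge\phi^h.\label{3.11}
\end{gather}
For $\varepsilon\in\{0,1\}^{n+r-\ell}$ put $\tilde y_j=\min_{k\ge j}(y_k-\varepsilon_k)$. The events
$\mathbf{G}(m)\le y-\varepsilon$ and $\mathbf{G}(m)\le\tilde y$ coincide. If $\tilde y_j\ne y_j-\varepsilon_j$, then
$y_j-\varepsilon_j=\tilde y_j+1=\tilde y_{j+1}+1$. So (\ref{3.10}), used for decreasing $j$, shows that
$\bigwedge_j\bar g_j^{\tilde y_j}=\bigwedge_j\bar g_j^{y_j-\varepsilon_j}$. By (\ref{3.11}) and lemma
\ref{lem3.1}(i) we may also replace $\alpha^{\tilde y_{\ell+1}}$ by $\alpha^{y_{\ell+1}}$. Inclusion-exclusion over
$\varepsilon$ and the first equality in (\ref{3.10}) give (\ref{2.1}). \qed

\subsection{Proofs of proposition \ref{prop2.2} and theorem \ref{thm2.3}}\label{subsect3.2}

Let $\mathcal{P}_M$ be the space of polynomials of degree less than $M$, and put $P^*(z)=z^{M-1}P(1/z)$ for
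$P\in\mathcal{P}_M$. If $D$ is a polynomial of degree $M$, put $D^*(z)=z^MD(1/z)$. For $\rho$ analytic at the zeros
of $D$, let $A(\rho,D)$ be the map $P\mapsto\rho P^*\bmod D$ on $\mathcal{P}_M$. Its determinant is
$(-1)^{\binom M2}\prod_{D(p)=0}\rho(p)$. If this is nonzero, the inverse map is similar to $A(1/\rho,D)$. Let
$E_k(A)$ be the coefficient of $\lambda^k$ in $\det(I+\lambda A)$.

\begin{lemma}\label{lem3.2}
Assume that $pp'\ne1$ for all zeros $p,p'$ of $D$. Then $\det(I+A(\rho,D))$ is the Fredholm determinant of the kernel
$(\rho D^*/D)(z')/(1-zz')$ on small circles around the zeros of $D$. Consequently,
\begin{equation}\label{3.12}
E_k(A(\rho,D))=\frac1{k!}\int\prod_{i<j}S(z_i,z_j)^2\prod_{j=1}^k
\frac{\rho(z_j)D^*(z_j)}{(1-z_j^2)D(z_j)}\frac{dz_j}{2\pi\ii}.
\end{equation}
\end{lemma}

\begin{proof}
For $P\in\mathcal{P}_M$ the residue at $z'=1/z$ gives
\begin{equation*}
\int\frac{P(z')}{D(z')(1-zz')}\frac{dz'}{2\pi\ii}=\frac{P^*(z)}{D^*(z)}.
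\end{equation*}
Hence the integral operator has its range in $\mathcal{P}_M/D^*$, and it sends $P/D^*$ to $(\rho P\bmod D)^*/D^*$.
This map is similar to $A(\rho,D)$. Formula (\ref{3.12}) follows from the Fredholm expansion and Cauchy's
determinant.
\end{proof}

We now prove proposition \ref{prop2.2}. By continuity we can assume that $c,d\ne a$. If we remove the two end sites
and shift $i$ by one, we are in the situation of theorem \ref{thm2.1} with $n=1$, $m=t+N-2$ and $\ell=r=t-1$. Write
$\simeq$ for equality up to a factor independent of $\eta$. Then
\begin{equation*}
\mathbb{P}[G_{N,t}\le\eta]\simeq\sum_{x,k\ge0}(ad)^x(ac)^k\,
\mathbb{P}[\mathbf{G}(m)\le\eta-k\,|\,\mathbf{G}(0)=x].
\end{equation*}
The sum over $x$ telescopes by (\ref{3.3}) with $i=0$, and the sum over $k$ telescopes in the same way by
(\ref{3.11}). The remainders vanish by lemma \ref{lem3.1}(ii) with $D=(1-az)^m$, since the forms have degree $m+t$.

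Put $\Sigma_k[\varphi]=\prod_{j\le k}\varphi(z_j)\prod_{i<j\le k}S(z_i,z_j)$. Schur's Pfaffian identity, see
\cite{St}, states that $\Pf(S(z_i,z_j))=\prod_{i<j}S(z_i,z_j)$ for an even number of variables. If we set the first
variable equal to $-1$ and use $S(-1,z)=1$, we obtain
\begin{equation*}
\psi_0^0\wedge(\omega_0^{-1})^{[t-1]}=\Sigma_{2t-1}[\psi_0^0],\qquad
\phi^{\eta+1}\wedge(\alpha^{\eta+1})^{[t-1]}=\Sigma_{2t-1}[\phi^{\eta+1}].
\end{equation*}
By (\ref{3.2}), (\ref{3.11}) and lemma \ref{lem3.1}(i), these are the forms left by the two telescoping sums. Thus
\begin{equation*}
\mathbb{P}[G_{N,t}\le\eta]\simeq a^\eta\big\langle e_1\wedge\dots\wedge e_{N-1}\wedge\Sigma_{2t-1}[\phi^{\eta+1}],\,
\Sigma_{2t-1}[\psi_0^0]\wedge\delta_t\wedge\dots\wedge\delta_m\big\rangle.
\end{equation*}
Since $t\ge N$, all $\langle e_i,\delta_k\rangle$ vanish. We contract with $e_1,\dots,e_{N-1}$ and with
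$\delta_m,\dots,\delta_t$, in these orders. Each contraction is the residue at a simple pole $1/a$. It removes one
variable from a factor $\Sigma$ and multiplies the function in its bracket by $\theta=S(1/a,\cdot)$. Each $\delta_k$
also contributes a factor $\simeq a^\eta$. With $K=2t-N$ we get
\begin{equation*}
\mathbb{P}[G_{N,t}\le\eta]\simeq a^{N\eta}\big\langle\Sigma_K[\theta^{N-1}\phi^{\eta+1}],
\Sigma_K[\theta^{N-1}\psi_0^0]\big\rangle\simeq a^{N\eta}E_K(A(1/\rho_0,D_0)),
\end{equation*}
by (\ref{3.12}), where
\begin{equation*}
\rho_0=\frac{(z-a)^N(1-cz)(1-dz)}{1-z^2},\qquad D_0=z^{\eta+t}(1-az)^{t-N}.
\end{equation*}
The degree of $D_0$ is $K+\eta$, so $E_K(A)=\det A\cdot E_\eta(A^{-1})$ for $A=A(1/\rho_0,D_0)$. Here
$\det A\simeq(-1)^{\binom{K+\eta}2}(-a)^{-N\eta}$, and $K\equiv N$ modulo $2$. Therefore
\begin{equation*}
\mathbb{P}[G_{N,t}\le\eta]\simeq(-1)^{\binom\eta2}E_\eta(A(\rho_0,D_0)).
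\end{equation*}
Taking $\eta=0$ shows that the missing factor is the probability that all weights vanish, which is
$(V(a)/(1-a^2))^t$. Now (\ref{3.12}) gives (\ref{2.2}), and proposition \ref{prop2.2} is proved.

We turn to theorem \ref{thm2.3}. For the rest of this subsection $n=N+2$, $U=1-z^2$ and $\tilde F(z)=F(1/z)$. Let $V_n$
be the leading coefficient of $V$. The Laurent polynomial $V\tilde V-\lambda^2U\tilde U$ has no zeros on the unit
circle. It is a polynomial $\Psi(x)$ of degree $n$ in $x=z+1/z$, with leading coefficient $V_n$. Let
$\zeta_1,\dots,\zeta_n$ be its zeros in the unit disc, and $x_k=\zeta_k+1/\zeta_k$. They are distinct except for
finitely many $\lambda$, which we exclude by continuity. Since $U(-1)=0$,
\begin{equation}\label{3.13}
V\tilde V-\lambda^2U\tilde U=\gamma^2\Omega\tilde\Omega,\qquad
\Omega(z)=\prod_{k=1}^n(1-\zeta_kz),\qquad\gamma=\frac{V(-1)}{\Omega(-1)}.
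\end{equation}
For a monic polynomial $D$ define
\begin{equation*}
X(D)=\det\big(V(\zeta_k)D^*(\zeta_k)\zeta_k^{-j}
-\lambda\tilde U(\zeta_k)D(\zeta_k)\zeta_k^{j-1}\big)_{1\le j,k\le n}.
\end{equation*}

\begin{lemma}\label{lem3.3}
With a sign that depends only on $n$,
\begin{equation}\label{3.14}
X(1)^2=\pm V_n\prod_{j<k}(x_j-x_k)^2\prod_k\frac{V(\zeta_k)\tilde U(\zeta_k)}{\zeta_k}.
\end{equation}
If $D$ is monic of degree $M$, the map $P\mapsto\lambda UP+VP^*\bmod D$ on $\mathcal{P}_M$ has determinant
\begin{equation}\label{3.15}
(-1)^{\binom M2}\gamma^MX(D)/X(1).
\end{equation}
\end{lemma}

\begin{proof}
Let $F_j=Vz^{-j}-\lambda\tilde Uz^{j-1}$. At the points $z=\zeta_i$ we have $V\tilde V=\lambda^2U\tilde U$. Hence, at
these points, $\tilde F_k=-\lambda zUF_k/V$ and
\begin{equation*}
\frac{F_j\tilde F_k}{U\tilde U}=\pi_{jk}(x):=\lambda^2(z^{k-j}+z^{j-k})
-\lambda\frac{Vz^{2-j-k}-\tilde Vz^{j+k-2}}{z-1/z}.
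\end{equation*}
Put $\mathsf{g}_{jk}=\sum_i\pi_{jk}(x_i)/\Psi'(x_i)$. Writing this matrix as a product gives
\begin{equation*}
\det\mathsf{g}=X(1)^2\prod_i\frac{-\lambda\zeta_i}{V(\zeta_i)\tilde U(\zeta_i)\Psi'(x_i)}.
\end{equation*}
On the other hand, $\mathsf{g}_{jk}=0$ if the polynomial $\pi_{jk}$ has degree at most $n-2$. If its degree is $n-1$, then
$\mathsf{g}_{jk}$ is its leading coefficient divided by $V_n$. So $\mathsf{g}_{jk}=0$ unless $j=k=1$, $|j-k|=n-1$ or
$j+k\ge n+2$. Moreover, $\mathsf{g}_{11}=-\lambda$, and $\mathsf{g}_{jk}=\lambda/V_n$ for $j+k=n+2$. Since $n\ge3$, the
second row has its only nonzero entry in column $n$. Expanding along it, and then along rows $1,3,4,\dots$, we get
$\det\mathsf{g}=\pm\lambda^nV_n^{1-n}$. This proves (\ref{3.14}). In particular $X(1)\ne0$.

The determinant in the second statement equals that of the map
\begin{equation*}
\mathcal{P}_M\oplus\mathcal{P}_n\to\mathcal{P}_{M+n},\qquad(P,P_1)\mapsto\lambda UP+VP^*+DP_1,
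\end{equation*}
in the monomial bases. For $D=(1+z)^M$ the original map is triangular in the basis $(1+z)^k$, and its determinant is
$(-1)^{\binom M2}V(-1)^M\ne0$. Thus the space $\mathcal{W}$ of all $\lambda UP+VP^*$ has dimension $M$. For general $D$,
the determinant is the value at $(D,zD,\dots,z^{n-1}D)$ of a fixed alternating $n$-linear function on the
$n$-dimensional space $\mathcal{P}_{M+n}/\mathcal{W}$. The $n$ functionals
\begin{equation*}
F\mapsto V(\zeta_k)\zeta_k^{M-1}F(1/\zeta_k)-\lambda\tilde U(\zeta_k)F(\zeta_k)
\end{equation*}
vanish on $\mathcal{W}$. Their exterior product is another such function, and its value at the same vectors is $X(D)$.
The two functions are proportional. Since $X((1+z)^M)=\Omega(-1)^MX(1)\ne0$, the ratio is the one in (\ref{3.15}).
\end{proof}

Take $D=z^{\eta+t}(z-1/a)^t$ and $M=\eta+2t$. By (\ref{2.2}) and (\ref{3.12}), $\mathbb{P}[G_{N,t}\le\eta]$ is the
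constant term in $\lambda$ of
\begin{equation}\label{3.16}
\Big(\frac{V(a)}{1-a^2}\Big)^t(-1)^{\binom\eta2}\lambda^{-2t}\det(\lambda I+A(V/U,D)).
\end{equation}
The last determinant is $(1-a^{-2})^{-t}$ times (\ref{3.15}). Let $\Omega^*=z^n\tilde\Omega=\prod(z-\zeta_k)$. If we
evaluate polynomials in $\mathcal{P}_n$ at the points $\zeta_k$, we see that
\begin{equation*}
X(D)=\Omega(1/a)^t\det(\zeta_k^{-j})\prod_kV(\zeta_k)\cdot
\det\Big(I-A\Big(\frac{\lambda z^n\tilde UD}{VD^*},\Omega^*\Big)\Big).
\end{equation*}
By (\ref{3.13}), $\gamma^2\Omega(1/a)=-\lambda^2(1-a^2)(1-a^{-2})/\Omega(a)$. Also
$\binom M2\equiv\binom\eta2+t$ modulo $2$. Hence (\ref{3.16}) equals
\begin{equation}\label{3.17}
\gamma^\eta\Big(\frac{V(a)}{\Omega(a)}\Big)^tB\,
\det\Big(I-A\Big(\frac{\lambda z^n\tilde UD}{VD^*},\Omega^*\Big)\Big),\qquad
B=\frac{\det(\zeta_k^{-j})\prod_kV(\zeta_k)}{X(1)}.
\end{equation}
Here $1/B=\det(I-A(\lambda z^n\tilde U/V,\Omega^*))$ is continuous in $\lambda$ and equals $1$ at $\lambda=0$. From
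(\ref{3.14}) and $V_n=\gamma^2\prod(-\zeta_k)$ we obtain
\begin{equation*}
B^2=\gamma^{-2}\prod_k\frac{V(\zeta_k)}{\Omega(\zeta_k)},
\end{equation*}
where the sign is fixed by letting $\lambda\to0$.

Dividing (\ref{3.13}) by $V\tilde V$ gives the Wiener--Hopf factorization of $1-\lambda^2R\tilde R$. Since $J(-1)=0$, it
follows that $\gamma\Omega/V=e^{J/2}$ and $k\Lambda_k=Na^k+c^k+d^k-\sum_j\zeta_j^k$ for $k\ge1$. Therefore
\begin{equation*}
2\log B=-\Lambda_0-\sum_{k\ge1}\Lambda_k(Na^k+c^k+d^k-k\Lambda_k),
\end{equation*}
and the factor in front of the determinant in (\ref{3.17}) is $e^{\mathcal{E}(\lambda)}$. Furthermore,
\begin{equation*}
\frac{\lambda z^n\tilde UD}{VD^*}\,\frac{\Omega}{\Omega^*}
=\frac{\lambda\tilde R\,e^J}{1-\lambda^2R\tilde R}\,\frac D{D^*}=\nu.
\end{equation*}
The only poles of $\nu$ in the unit disc are $a$ and the $\zeta_k$. So, by lemma \ref{lem3.2}, the determinant in
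(\ref{3.17}) is $\det(I-\mathcal{K}_\lambda)=\det(I+\mathcal{K}_{-\lambda})$. As $\mathcal{E}$ is even, the substitution
$\lambda\to-\lambda$ gives (\ref{2.5}). \qed

\subsection{Proof of theorem \ref{thm2.4}}\label{subsect3.3}

We map the unit disc to the right half-plane by $z=(1-\sigma)/(1+\sigma)$, and put
\begin{equation*}
\sigma=\frac{\epsilon\xi}2,\qquad\lambda=\frac{\mu V(1)}{2\epsilon},\qquad p=\frac{1-a}{1+a},\qquad
u_N=\frac{2(1-c)}{\epsilon(1+c)},\qquad v_N=\frac{2(1-d)}{\epsilon(1+d)}.
\end{equation*}
Then $u_N\to u$, $v_N\to v$, $(p^{-2}-1)\sigma^2=\xi^2/N$ and $\epsilon T/(pN)\to\tau$. The integer $\eta$ corresponding
to (\ref{2.7}) satisfies $\eta+T=T/p+s/\epsilon+O(1)$. Up to conjugation, the kernel $\mathcal{K}_\lambda$ becomes
$-\nu(\xi')/(\xi+\xi')$. Define
\begin{gather*}
H(\sigma)=\frac{1-\sigma^2}{1-\sigma^2/p^2},\qquad
\Theta(\sigma)=\log\frac{p+\sigma}{p-\sigma}-\frac1p\log\frac{1+\sigma}{1-\sigma},\\
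Q_N(\xi)=\frac{\xi H(\sigma)^{N/2}}{(1-\xi/u_N)(1-\xi/v_N)},\qquad\Xi_N(\xi)=1-\mu^2Q_N(\xi)Q_N(-\xi).
\end{gather*}
Substitution in (\ref{2.4}) gives $1-\lambda^2R\tilde R=\Xi_N$ and
\begin{equation}\label{3.18}
-\nu=\frac{\mu Q_N(\xi)}{\Xi_N(\xi)}\,e^{J+T\Theta(\sigma)}z^{\eta+T-T/p}.
\end{equation}
We use principal branches near $\sigma=0$, and elsewhere only absolute values will matter. For bounded $\xi$ we have
$H^{N/2}\to e^{\xi^2/2}$ and $z^{\eta+T-T/p}\to e^{-s\xi}$. Since
$\Theta=\frac2{3p}(p^{-2}-1)\sigma^3+O(\sigma^5)$, we also have $T\Theta\to\tau\xi^3/3$. Below, $C$ and $\kappa$ are
positive constants independent of $N$.

Let $\mathcal{R}$ be the set where $\re\sigma>0$ and $|H|>1$. With $\beta=1/\sigma$ it is given by
$\re\beta^2>(1+p^{-2})/2$. So it contains $p$ and lies in the sector $|\arg\sigma|<\pi/4$, $|\sigma|<1$. We have
\begin{equation*}
\frac{d\Theta}{d\beta}=-\frac{2(1-p^2)}{p^3(\beta^2-p^{-2})(\beta^2-1)},
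\end{equation*}
and this is real and positive on the hyperbola $\re\beta^2=(1+p^{-2})/2$. Along each half of the hyperbola $\re\beta$
increases to infinity, where $\Theta$ tends to $0$. Hence $\re\Theta<0$ on $\partial\mathcal{R}\setminus\{0\}$. In the
rest of the right half-plane $\re\Theta$ is subharmonic, and it vanishes on the imaginary axis and at infinity. Thus
$\re\Theta\le0$ outside $\mathcal{R}$.

Let $\mathcal{X}$ be the closed right half-plane with the sector $|\arg\sigma|<\pi/3$, $|\sigma|<2$ removed. On
$\mathcal{X}$ we have $\log|H|\le-\kappa\min(|\sigma|^2,1)$, by Taylor expansion at $0$ and compactness. Since
$u_N<2/\epsilon$, we also have $|1\pm\xi/u_N|\ge\frac12\max(1,|\sigma|)$ there, and the same holds for $v_N$. Consequently,
\begin{equation}\label{3.19}
|\Xi_N(\xi)-1|\le C|\mu|^2\,\frac{e^{-\kappa\min(|\xi|^2,N)}}{1+|\sigma|^2}\qquad\text{on }\mathcal{X}.
\end{equation}
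Fix $|\mu|$ and $\varrho_1$ so small that $|\Xi_N-1|\le1/2$ on $\mathcal{X}$ and for $|\xi|\le\varrho_1$, for all large $N$.
In particular $\lambda$ is in the range allowed in theorem \ref{thm2.3}. All limits below are uniform on the circle where
$|\mu|$ has this value.

Put $\mathsf{L}_N(y)=\log\Xi_N(\ii y)$. By (\ref{3.19}) and Cauchy's estimate, $\mathsf{L}_N\to\mathsf{L}$ in $L^1$ and
$L^2$, and $\mathsf{L}_N'\to\mathsf{L}'$ in $L^2$. Since $\mathsf{L}_N$ is even, the Schwarz integral formula in the
half-plane gives
\begin{equation*}
J=\frac1\pi\int_{\mathbb{R}}\frac{\mathsf{L}_N(y)}{\xi-\ii y}\,dy.
\end{equation*}
Thus $|J|\le C/\re\xi$ and $J\to\mathsf{J}(\xi)$. The points $z=c,d$ correspond to $\xi=u_N,v_N$, so
$J(c)+J(d)\to\mathsf{J}(u)+\mathsf{J}(v)$. The points $z=0,a$ correspond to $\sigma=1,p$, so the first two terms in
(\ref{2.3}) add up to
\begin{equation*}
\frac1{4\pi}\int_{\mathbb{R}}\Big[\frac{\epsilon(\eta+T)}{1+\epsilon^2y^2/4}
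-\frac{\epsilon T/p}{1+\epsilon^2y^2/(4p^2)}\Big]\mathsf{L}_N(y)\,dy.
\end{equation*}
The bracket tends to $s+\tau y^2$ and is bounded by $C(1+\min(y^2,N))$, so dominated convergence applies by (\ref{3.19}).
Finally, Parseval's formula on the circle and the M\"obius invariance of $dz\,dz'/(z-z')^2$ give
\begin{equation*}
\sum_{k\ge1}k\Lambda_k^2=\frac1{8\pi^2}\int_{\mathbb{R}^2}
\Big(\frac{\mathsf{L}_N(y)-\mathsf{L}_N(y')}{y-y'}\Big)^2dy\,dy'.
\end{equation*}
This quadratic form is continuous in the Sobolev space $H^1(\mathbb{R})$. We have shown that
$\mathcal{E}(\lambda)\to\mathsf{E}(\mu)$.

It remains to treat the Fredholm determinant. Our contour has two components. The outer one is the boundary of the region
$|\arg\sigma|<\pi/3$, $\epsilon\varrho_1/2<|\sigma|<2$. For the inner one, fix a simple closed curve in
$\mathcal{R}\cup\{0\}$ that surrounds $p$, follows the rays $\arg\sigma=\pm\pi/5$ near $0$, and satisfies
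$\re\Theta\le0$. Such a curve exists, because $\re\Theta<0$ for small $\sigma\neq 0$ with
$\pi/5\le|\arg\sigma|\le\pi/3$, and $\re\Theta<0$ near every other point of $\partial\mathcal{R}$. On and inside this curve
$\log|H|\ge\kappa|\sigma|^2$. Since $u_N$ and $v_N$ are bounded below, it follows that there
\begin{equation}\label{3.20}
|Q_N(\pm\xi)|\ge\kappa e^{\kappa|\xi|^2}\qquad\text{for }|\xi|\ge1.
\end{equation}
Choose $\varrho_2$ so large that $|\Xi_N-1|\ge2$ on the part of this region where $|\xi|\ge\varrho_2$. The inner component
is the boundary of that part. All zeros of $\Xi_N$ in the right half-plane lie between the two components, and the point
$\sigma=p$ does not. So the contour is admissible, and on bounded sets of $\xi$ it eventually agrees with the boundary of
(\ref{2.6}).

On the outer component $|\mu Q_N/\Xi_N|\le2|\mu Q_N|\le Ce^{-\kappa|\xi|^2}$. On the inner one
$|\mu Q_N(\xi)/\Xi_N(\xi)|\le2/|\mu Q_N(-\xi)|$, and (\ref{3.20}) gives the same bound. On both components $J$ is bounded.
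We have $T\re\Theta\le0$ except on the arcs $|\xi|=\varrho_1$ and $|\xi|=\varrho_2$, where $T\Theta$ is bounded. The contour
stays away from $\sigma=1$, so $|z|^{\eta+T-T/p}\le Ce^{C|\xi|}$. Hence (\ref{3.18}) yields
\begin{equation*}
|\nu|\le Ce^{C|\xi|-\kappa|\xi|^2},\qquad|\xi+\xi'|\ge\varrho_1,
\end{equation*}
on the whole contour. The kernel converges pointwise to $\mathsf{K}_\mu$. By Hadamard's inequality and dominated
convergence in the Fredholm series, $\det(I+\mathcal{K}_\lambda)\to\det(I+\mathsf{K}_\mu)$. We can now let $N\to\infty$ in
(\ref{2.5}), and this gives (\ref{2.7}). \qed

\end{document}
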